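\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{probl}{Problem}
\DeclareMathOperator{\ex}{ex}

\title{Tur\'an Numbers for Forests of Long Paths in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a disjoint union of $r$-uniform linear paths, with $v(F)$ vertices in all. Bushaw and Kettle found the Tur\'an number $\ex_r(n;F)$ for $n$ sufficiently large in terms of $F$. For every $r\ge3$ we determine this number, and the extremal hypergraphs, whenever $n\ge\max\{3v(F),n_0(r)\}$. We do the same for forests of loose paths. A threshold linear in the length of the paths was previously known only for large $r$, with an unspecified constant. Our result settles the remaining uniformities in a conjecture of F\"uredi, Jiang, and Seiver. For a single $3$-uniform path with $\ell$ edges, we show that the true threshold is $(\kappa+o(1))\ell$, where $\kappa=2.583\ldots$.
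\end{abstract}
\maketitle

\section{Introduction and Background}

Most exact results in hypergraph Tur\'an theory require the host to be enormous compared with the forbidden hypergraph. This is the case for the theorems of Bushaw and Kettle \cite{BK} on forests of paths. We show that the constructions behind those theorems stay optimal even when the forest has a third as many vertices as the host. The statements are in Section~\ref{sec:main}.

We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, $H$ with its edge set, and write $v(H)$ for its number of vertices. The subgraph induced on $W$ is $H[W]$, and $H-S$ is obtained by deleting the vertices of $S$. Disjoint means vertex-disjoint. The number of $r$-subsets of an $n$-set which meet a given $t$-set is
\[
b(n,t)=\binom nr-\binom{n-t}r=\binom{n-1}{r-1}+\dots+\binom{n-t}{r-1}.
\]

\begin{defi}
For a family $\mathcal F$ of $r$-graphs, the \emph{Tur\'an number} $\ex_r(n;\mathcal F)$ is the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. An $r$-graph attaining it is \emph{extremal}. We write $\ex_r(n;F)$ when $\mathcal F=\{F\}$.
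\end{defi}

\subsection{Background for Graphs}
The model for our results is the following theorem from \cite{EG}, in which the path may be as long as we please.

\begin{thm}[Erd\H{o}s--Gallai, 1959]\label{thm:EG}
A graph on $p$ vertices with no path of $\lambda$ edges has at most $(\lambda-1)p/2$ edges.
\end{thm}

For large $n$, forests of paths of equal length were treated by Bushaw and Kettle \cite{BKgraph}, and general forests of paths by Lidick\'y, Liu, and Palmer \cite{LLP}.

\subsection{Background for Hypergraphs}
We use the terminology of \cite{BK}. Many authors say ``loose'' for what is called ``linear'' here.

\begin{defi}
Distinct edges $e_1,\dots,e_\ell$ form a \emph{loose path} of length $\ell$ if consecutive edges meet and all other pairs are disjoint. The path is \emph{linear}, and is denoted $L_\ell$, if consecutive edges share exactly one vertex. An \emph{end} is a vertex of degree one in $e_1$ or $e_\ell$.
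\end{defi}

A forest of paths of length one is a matching. Frankl \cite{Fr13} showed that $t+1$ disjoint edges have Tur\'an number $b(n,t)$ for $n\ge(2t+1)r-t$; see \cite{CSW} for recent work on the full range. We shall need the answer for a path of length two (see \cite{Fr77}). A \emph{full $2$-star} consists of all $r$-sets containing a fixed pair.

\begin{thm}[Erd\H{o}s--S\'os for $r=3$; Frankl, 1977]\label{thm:L2}
We have $\ex_3(n;L_2)=\max\{n-2,4\lfloor n/4\rfloor\}$. For $r\ge4$ and $n$ large in terms of $r$, we have $\ex_r(n;L_2)=\binom{n-2}{r-2}$, and only the full $2$-star is extremal.
\end{thm}

For large $n$, F\"uredi, Jiang, and Seiver \cite{FJS} determined the Tur\'an numbers of loose paths for $r\ge3$ and of linear paths for $r\ge4$. Linear paths with $r=3$ were settled by Kostochka, Mubayi, and Verstra\"ete \cite{KMV} and, for $\ell=3$, by Jackowska, Polcyn, and Ruci\'nski \cite{JPR}. Bushaw and Kettle \cite{BK} passed from paths to forests, again for $n$ sufficiently large in terms of the forest.

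The proof in \cite{FJS} needs $r\ell=O(\log\log n)$, and its authors conjectured that $r\ell$ may be as large as a constant times $n$. The strongest result in this direction that we know of is the following, proved in \cite{KLLM} by means of global hypercontractivity.

\begin{thm}[Keevash--Lifshitz--Long--Minzer, 2021]\label{thm:KLLM}
There is a constant $C_0$ such that if $\ell\ge3$, $r\ge C_0$, $n\ge C_0r\ell$, and $t=\lceil\ell/2\rceil-1$, then
\begin{equation}\label{eq:path}
\ex_r(n;L_\ell)=b(n,t)+\begin{cases}0&\text{if $\ell$ is odd,}\\ \binom{n-t-2}{r-2}&\text{if $\ell$ is even.}\end{cases}
\end{equation}
\end{thm}

The results of \cite{KLLM} apply to many other expansions of bounded degree graphs, including most forests of linear paths, but they too require $r$ to exceed an unspecified constant.

\section{Main Results}\label{sec:main}

From now on $F=L_{\ell_1}\cup\dots\cup L_{\ell_k}$ is a disjoint union of $k\ge1$ linear $r$-uniform paths, and
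\[
\ell=\sum_i\ell_i,\qquad \sigma=\sum_i\lceil\ell_i/2\rceil,\qquad t=\sigma-1,\qquad v(F)=(r-1)\ell+k.
\]

\begin{thm}\label{thm:linear}
For each $r\ge3$ there is an $n_0(r)$ such that, for every $F$ and every $n\ge\max\{3v(F),n_0(r)\}$, we have $\ex_r(n;F)=b(n,t)+d$, where
\[
d=\begin{cases}
0&\text{if some $\ell_i$ is odd,}\\
\ex_r(n-t;L_2)&\text{if every $\ell_i$ equals $2$,}\\
\binom{n-t-2}{r-2}&\text{otherwise.}
\end{cases}
\]
An $r$-graph $H$ is extremal if and only if it contains all $r$-sets meeting some $t$-set $S$ and $H-S$ is, respectively, empty, extremal for $L_2$, or a full $2$-star.
\end{thm}

The point is that $n_0(r)$ does not depend on $F$. Since the complete $r$-graph on $v(F)-1$ vertices is $F$-free, the bound $3v(F)$ is within a factor of three of best possible.

Let $\mathcal F$ be the family of all disjoint unions of $k$ loose paths of lengths $\ell_1,\dots,\ell_k$.

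\begin{thm}\label{thm:loose}
In the same range of $n$, we have $\ex_r(n;\mathcal F)=b(n,t)+d'$, where $d'$ is $0$, $\lfloor(n-t)/r\rfloor$, or $1$ in the three cases above. The extremal $r$-graphs are those which contain all $r$-sets meeting some $t$-set $S$, and whose other edges form a matching of size $d'$.
\end{thm}

\begin{remark}
When every $\ell_i$ equals $2$, these values amend the lower order terms stated in the arXiv version of \cite{BK}, for loose paths and for $3$-uniform linear paths. For $n$ large in terms of $k$, the value for $k\cdot L_2$ is contained in work of Khormali and Palmer \cite{KP}.
\end{remark}

Our $n_0(r)$ comes from the regularity lemma, so Theorem~\ref{thm:KLLM} remains stronger when $\ell$ is small and $r$ is large. Using it for $r\ge C_0$, and Theorem~\ref{thm:linear} for the finitely many smaller $r$, gives the conjecture of F\"uredi, Jiang, and Seiver in every uniformity.

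\begin{cor}
There is an absolute constant $C$ such that \eqref{eq:path} holds for all $r\ge3$, $\ell\ge3$, and $n\ge Cr\ell$.
\end{cor}

For one path in a triple system we can locate the threshold asymptotically. Let $\kappa=2.583\ldots$ be the root in $(2,3)$ of
\begin{equation}\label{eq:kappa}
x^3-(x-\tfrac12)^3=8+(x-2)^3.
\end{equation}
The left side is the smaller on $[2,\kappa)$ and the larger on $(\kappa,4]$.

\begin{thm}\label{thm:three}
Let $r=3$ and $\varepsilon>0$, and let $\ell$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $n\ge(\kappa+\varepsilon)\ell$, then the conclusion of Theorem~\ref{thm:linear} holds for $F=L_\ell$.
\item[(ii)] If $2\ell\le n\le\kappa\ell$, then $\ex_3(n;L_\ell)=\binom{2\ell}3+\binom{n-2\ell}3+o(\ell^3)$. In particular, \eqref{eq:path} is false for $2\ell\le n\le(\kappa-\varepsilon)\ell$.
\end{enumerate}
\end{thm}

The lower bounds are quickly checked. A vertex lies in at most two edges of a loose path. If $|S|=t$, then in any member of $\mathcal F$ some path, say the $i$th, has fewer than $\lceil\ell_i/2\rceil$ vertices in $S$. It therefore has an edge avoiding $S$, and two such edges if $\ell_i$ is even. Each of our choices of $H-S$ rules this out. For Theorem~\ref{thm:three}(ii), take disjoint cliques of orders $2\ell$ and $n-2\ell$.

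For the upper bounds we first show that an extremal hypergraph has nearly $t$ vertices of nearly full degree. Section~\ref{sec:small} does this when $t=o(n)$, and Section~\ref{sec:large} when $t=\Omega(n)$. In the spirit of \cite{BK}, these vertices are then used to build almost all of $F$. The unbuilt part is small, so Section~\ref{sec:small} applies to it and supplies the vertices that are still missing. This is done in Section~\ref{sec:exact}.

Throughout, $r$ is fixed and asymptotic notation refers to a sequence of instances with $n\to\infty$. We pass to subsequences freely.

\section{Small Forests}\label{sec:small}

We begin with a standard deletion argument, of the kind used in \cite{KMV}.

\begin{lem}\label{lem:order}
If $H$ is an $F$-free $r$-graph on $n$ vertices, then we can choose $\phi(e)\in e$ for each $e\in H$ so that each $(r-1)$-set equals $e\setminus\{\phi(e)\}$ for at most $v(F)$ edges $e$. In particular, $|H|\le v(F)n^{r-1}$.
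\end{lem}

\begin{proof}
While some $(r-1)$-set $f$ lies in between $1$ and $v(F)$ remaining edges, delete each such edge $e$ and let $\phi(e)$ be its vertex outside $f$. Suppose some edges survive. Among them, any vertex of an edge can be exchanged for one outside any given set of $v(F)$ vertices. From the last edge embedded, $r-1$ exchanges give the next edge of a path, and $r$ exchanges give the first edge of a new path. So $F\subseteq H$, a contradiction.
\end{proof}

A forest is \emph{rooted} if one end of one of its paths is distinguished. A copy of it is \emph{$X$-rooted} if that vertex lies in $X$. The \emph{skeleton} of $F$ is the graph forest with the same path lengths.

\begin{lem}\label{lem:small}
Let $F$ be rooted, with $1\le t=o(n)$. Let $H$ be an $r$-graph on an $n$-set $V$, and let $X\subseteq V$ be a set of size $n-o(n)$ meeting every edge. Suppose that $H$ has no $X$-rooted copy of $F$ and that $|H|\ge(1-o(1))t\binom n{r-1}$. Then at least $(1-o(1))t$ vertices have degree $(1-o(1))\binom n{r-1}$.
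\end{lem}

\begin{proof}
Lengthening each odd path by one edge, away from the root, does not change $t$. So assume that all paths are even. Put $\lambda=6\sigma$ and $h=r\lambda$.

First, $H$ contains no $L_\lambda$. Otherwise a vertex of $X$ in a middle edge is an end of a linear path of length $3\sigma\ge\ell+k-1$, and deleting suitable edges of that path leaves an $X$-rooted $F$. Let $\phi$ be given by Lemma~\ref{lem:order} for $L_\lambda$, noting that $v(L_\lambda)\le h$.

Call a pair \emph{thick} if it lies in more than $hn^{r-3}$ edges, and \emph{thin} otherwise. The graph $K$ of thick pairs plays the role of the kernel graph in \cite{FJS}. Given a thick pair and a set of at most $h$ vertices, some edge contains the pair and no other vertex of the set. So thick pairs can be expanded greedily into edges, and $K$ has no path of length $\lambda$. By Theorem~\ref{thm:EG},
\begin{equation}\label{eq:K}
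\text{any $p$ vertices span at most $\lambda p/2$ thick pairs.}
\end{equation}
Let $\delta=\sqrt{t/n}$, let $Z=\{v:d_K(v)>\delta n\}$, and let $Y=X\setminus Z$. Then $|Z|\le\lambda/\delta=o(n)$, so $|V\setminus Y|=o(n)$.

\smallskip\emph{Step 1: classifying the edges.}
An edge is \emph{central} if it has a vertex in $Z$ which is adjacent in $K$ to all its other vertices. If $r=3$, let $E$ be the set of edges inside $Y$ with exactly one thick pair. If $r\ge4$, let $E=\emptyset$. We claim that all but $o(tn^{r-1})$ edges are central or in $E$. Discard the following edges.
\begin{enumerate}
\item[(a)] Those containing a thin pair which meets $V\setminus Y$. There are at most $|V\setminus Y|hn^{r-2}$.
\item[(b)] Those $e$ for which $e\setminus\{\phi(e)\}$ contains a thick pair. There are at most $h\lambda n^{r-2}$.
\item[(c)] Those in which a vertex outside $Z$ lies in two thick pairs. There are at most $\sum_{v\notin Z}d_K(v)^2n^{r-3}\le\delta\lambda n^{r-1}$.
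\item[(d)] Those $e$ for which $K[e]$ has two isolated vertices. There are at most $h^2n^{r-2}$.
\end{enumerate}
To prove the bound in (d), mark two isolated vertices in each such edge. While some vertex is marked in between $1$ and $h^2n^{r-3}$ remaining edges, delete those edges. Suppose some edges survive, and consider a path of surviving edges, on fewer than $h$ vertices, with an end $x$ that is marked in the last edge. Every other vertex of the path lies in at most $hn^{r-3}$ edges in which $x$ is marked. So we can append an edge at $x$ and continue from its other marked vertex. This produces $L_\lambda$. Hence nothing survives, and (d) follows.

All four bounds are $o(tn^{r-1})$. Let $e$ be a non-central edge which was not discarded. It avoids $Z$ by (a). By (b) all its thick pairs contain $\phi(e)$, so by (c) it has at most one. By (d) it has exactly one, and $r=3$. Now each vertex of $e$ is in a thin pair of $e$, so $e\subseteq Y$ by (a). This proves the claim.

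\smallskip\emph{Step 2: bounding $E$.}
Let $A\subseteq Y$ be the set of ends of copies of $L_2$ in $E$, and put $\alpha=|A|/n$. We show that
\begin{equation}\label{eq:E}
|E|\le\Bigl(\alpha-\frac{\alpha^2}2+o(t)\Bigr)\binom n{r-1}.
\end{equation}
We may assume $r=3$. The \emph{apex} of an edge of $E$ is its vertex outside the thick pair. Start with $D=Y$, and apply these operations to $E$ for as long as possible.
\begin{itemize}
\item If a thick pair lies in between $1$ and $h$ remaining edges, delete them.
\item If $x\in D$ is the apex of at most $h^2+|A\setminus D|/2$ remaining edges, delete them and remove $x$ from $D$.
\end{itemize}
The number of edges deleted is at most
\[
h\lambda n+h^2n+\frac12\sum_{i=0}^{n-1}\min\{|A|,i\}\le\Bigl(\alpha-\frac{\alpha^2}2\Bigr)\frac{n^2}2+o(tn^2).
\]
So it suffices to show that $D$ ends up empty. If it does not, we grow a linear path from a vertex of $D$. Suppose the current path has length less than $\lambda$, vertex set $U$, and last end $x\in D$. At most $h^2$ edges with apex $x$ contain another vertex of $U$, so more than $|A\setminus D|/2$ surviving ones do not. Their thick pairs lie inside $A$, because each of these pairs meets at most $2h<h^2$ edges with apex $x$.

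If one of these pairs meets $D$, append the corresponding edge. Otherwise the pairs lie in $A\setminus D$, so two of them intersect, giving edges $xyz$ and $xyz'$. The thick pair $yz'$ lies in more than $h$ surviving edges, so there is one, $yz'x'$, with $x'\notin U\cup\{z\}$. Its apex $x'$ is in $D$. Append $xyz$ and $yz'x'$. In both cases we have a longer path ending in $D$. Eventually we obtain $L_\lambda$, a contradiction. This proves \eqref{eq:E}.

\smallskip\emph{Step 3: the degrees of $Z$ in $K$.}
In the bipartite graph $K[Z,Y]$, repeatedly delete vertices of $Z$ of degree at most $h$, vertices of $A$ of degree at most $t-1$, and vertices of $Y\setminus A$ of degree at most $t$. Suppose something survives.

If no vertex of $A$ survives, embed the skeleton of $F$ greedily, starting every path in $Y$. This is possible because only $t+1$ vertices of $Z$ are needed. If some $y\in A$ survives, use a copy of $L_2$ in $E$ ending at $y$ as the two edges nearest the root. Continue from $y$ with the rest of the skeleton, which needs only $t$ vertices of $Z$. In both cases, expanding the thick pairs gives an $X$-rooted $F$.

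So nothing survives, and $K[Z,Y]$ has at most $tn-|A|+h|Z|$ edges. By \eqref{eq:K}, the set $V\setminus Y$ spans $o(tn)$ thick pairs. With $p_v=d_K(v)/n$ we get
\begin{equation}\label{eq:p}
\sum_{v\in Z}p_v\le t-\alpha+o(t).
\end{equation}

\smallskip\emph{Step 4: counting.}
Write the degree of $v$ in $H$ as $\mu_v\binom n{r-1}$. The number of edges which are central because of $v$ is at most $\min\{\mu_v,p_v^{r-1}\}\binom n{r-1}\le\sqrt{\mu_v}\,p_v\binom n{r-1}$. Steps 1 and 2 therefore give
\begin{equation}\label{eq:mu}
t-o(t)\le\sum_{v\in Z}\sqrt{\mu_v}\,p_v+\alpha-\frac{\alpha^2}2.
\end{equation}
Together with \eqref{eq:p}, this yields $\sum_{v\in Z}(1-\sqrt{\mu_v})p_v+\alpha^2/2=o(t)$. Thus $\alpha=o(t)$, and if $\eta\to0$ slowly enough then the vertices with $\mu_v<1-\eta$ contribute $o(t)$ to \eqref{eq:mu}. Every other vertex contributes at most $1$, and the lemma follows.
\end{proof}

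\section{Large Forests}\label{sec:large}

When $t=\Omega(n)$ we turn the absence of $F$ into a weighting of the vertices. Embedding paths in a component of a reduced hypergraph is a known technique, as are fractional tilings; see Haxell et al.\ \cite{HLP} and Bu\ss, H\`an, and Schacht \cite{BHS}. The passage to vertex weights by duality follows the treatment of matchings by Alon et al.\ \cite{AFH}.

Put $\sigma'=\sum_i(\lfloor\ell_i/2\rfloor+1)$, so that $\sigma\le\sigma'\le\ell\le2\sigma$.

\begin{lem}\label{lem:weights}
Let $H$ be an $F$-free $r$-graph on an $n$-set $V$, where $t=\Theta(n)$. There are an integer $\tau=t+o(n)$, a function $w:V\to[0,1]$, and a partition of $V$ into parts of weight at most $\tau$, such that all but $o(n^r)$ edges lie inside a part and satisfy
\begin{equation}\label{eq:w}
\sigma w(x_1)+\sigma'w(x_2)+\ell\bigl(w(x_3)+\dots+w(x_r)\bigr)\ge\sigma
\end{equation}
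for every ordering $x_1,\dots,x_r$ of their vertices.
\end{lem}

\begin{proof}
Fix a small $\delta>0$ and let $\gamma=\delta^2/4$. The weak regularity lemma \cite{Chung} partitions all but at most $\gamma n$ vertices into $q$ \emph{clusters} of equal size $m$, with $1/\gamma\le q\le q_0(\gamma,r)$, so that all but $\gamma q^r$ of the $r$-sets of clusters are \emph{regular}. This means that passing to subsets of size at least $\gamma m$ changes the density of crossing edges by at most $\gamma$. Let $R$ be the $r$-graph of regular $r$-sets of clusters with density at least $2\delta$. All but $O(\delta n^r)$ edges of $H$ cross an edge of $R$.

We claim that $H$ contains every forest of linear paths which has a homomorphism to $R$ sending at most $(1-\delta)m$ vertices to each cluster. Embed the edges in order along each path. At least $\delta m$ vertices of each cluster are unused at all times. Call a vertex in a cluster of $e\in R$ \emph{typical for $e$} if it forms an edge with at least a $\delta$-fraction of the transversals of the unused parts of the other clusters of $e$. By regularity, fewer than $\gamma m$ vertices of the cluster are not typical.

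Start each path at an unused vertex typical for the image of its first edge. In general, suppose the current end was typical for the image of the next edge when it was chosen. At most $r$ vertices have been used since then, so it still forms an edge with a $\delta/2$-fraction of the relevant transversals. These edges offer at least $\delta^2m/2>\gamma m$ choices for the next end. So we can choose that end typical for the image of the following edge, if there is one. This proves the claim.

Now fix a component of $R$ with at least one edge. A \emph{frame} is a triple $(e,i,j)$, where $e$ is an edge of the component and $i,j$ are distinct clusters of $e$. Its \emph{load} is $\sigma$ on $i$, $\sigma'$ on $j$, $\ell$ on each other cluster of $e$, and zero elsewhere. These are the numbers of vertices received when $F$ is mapped onto $e$ with each skeleton path alternating $j,i,j,\dots$.

Suppose some probability distribution on frames has expected load at most $(1-2\delta)m$ on every cluster. Using $O(\sqrt n)$ cuts, break $F$ into disjoint paths of length at most $\sqrt n$, duplicating the vertex at each cut. Map each piece as above according to an independent random frame. The number of vertices sent to a cluster has mean at most $(1-2\delta)m+O(\sqrt n)$ and variance $O(n^{3/2})$. By Chebyshev's inequality, in some outcome every cluster receives at most $(1-2\delta)m+o(n)$ vertices. Since the component is connected, we can rejoin the pieces at each cut by inserting a linear path of length at most $q$ mapped into the component. This adds $O(\sqrt n)$ vertices and gives a forest containing $F$. By the claim $F\subseteq H$, a contradiction.

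By the minimax theorem, there is therefore a probability distribution $(\pi_i)$ on the clusters of the component under which every frame has expected load greater than $(1-2\delta)m$. Give each vertex of cluster $i$ the weight $\min\{1,\sigma\pi_i/((1-2\delta)m)\}$. The component then has weight at most $\sigma/(1-2\delta)$, and \eqref{eq:w} holds for edges crossing its edges. Truncation at $1$ is harmless because $\sigma',\ell\ge\sigma$.

Take these components as parts, and put all other vertices in one further part with weight zero. Letting $\delta\to0$ slowly completes the proof.
\end{proof}

Next we count the tuples allowed by such a weighting. As in Frankl's work on matchings \cite{Fr13}, we compare what is gained away from the top vertices with what is lost on them. Tuples are ordered and may have repeated entries.

\begin{lem}\label{lem:count}
Let $r\ge2$ and $1\le a\le2$, and let $\tau,y$ be positive integers. Let $P$ be a set of size $\tau+y$ with weights in $[0,1]$ of total at most $\tau$, and let $T$ consist of $\tau$ heaviest elements. Call $(x_1,\dots,x_r)\in P^r$ \emph{heavy} if $w(x_i)+a\sum_{j\ne i}w(x_j)\ge1$ for every $i$. Let $N_0$ count the heavy tuples avoiding $T$, and let $N_1$ count the non-heavy tuples meeting $T$. Put $\theta=a(r-1)\tau/y$. Then for some $z\in[0,\tau]$,
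\[
N_0\le(2r-1)\theta zy^{r-1}\qquad\text{and}\qquad N_1\ge r(1-\theta)zy^{r-1}.
\]
\end{lem}

\begin{proof}
Let $u$ be the largest weight in $P\setminus T$ and $\Sigma$ the total weight of $P\setminus T$. Then
\[
u\le\Sigma\le\sum_{v\in T}(1-w(v))\le\tau(1-u).
\]
So $u<1$, and we take $z=\Sigma/(1-u)\le\tau$.

Consider a heavy tuple avoiding $T$. Adding its $r$ inequalities shows that its total weight is at least $r/(2r-1)$. Also, any $r-1$ of its entries have total weight at least $(1-u)/a$. Hence
\[
\sum_i\sum_{j\ne i}w(x_i)w(x_j)\ge\frac{r(1-u)}{(2r-1)a}.
\]
The sum of the left side over $(P\setminus T)^r$ is $r(r-1)\Sigma^2y^{r-2}$. As $\Sigma\le\tau$, the bound on $N_0$ follows.

For a random $(r-1)$-tuple from $P\setminus T$, the quantity $a\sum_jw(x_j)$ has mean $\beta=a(r-1)\Sigma/y$. Let $v\in T$ and $g=1-w(v)\le1-u$. The probability that $a\sum_jw(x_j)<g$ is at least $(g-\beta)/(1-u)$. This is trivial if $g\le\beta$, and follows from Markov's inequality otherwise. Each such tuple becomes non-heavy when $v$ is inserted in any of $r$ positions. Summing over $v$ gives $N_1\ge ry^{r-1}(\Sigma-\tau\beta)/(1-u)=r(1-\theta)zy^{r-1}$.
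\end{proof}

We treat two ranges, where $\varepsilon>0$ is fixed:
\[
\text{(A)}\quad n\ge3v(F);\qquad\qquad\text{(B)}\quad r=3,\ \ F=L_\ell,\ \ (\kappa+\varepsilon)\ell\le n<3v(F).
\]

\begin{lem}\label{lem:large}
Suppose (A) or (B) holds and $t=\Omega(n)$. If $H$ is an $F$-free $r$-graph on $n$ vertices with $|H|\ge b(n,t)$, then at least $(1-o(1))t$ vertices have degree $(1-o(1))\binom n{r-1}$.
\end{lem}

In both ranges we apply Lemma~\ref{lem:weights}, and let $P$ be a largest part. It suffices to find a $\tau$-set $T$ meeting all but $o(n^r)$ edges. Indeed, since $|H|\ge b(n,t)$, only $o(n^r)$ of the $r$-sets meeting $T$ can then be absent from $H$, and the lemma follows by averaging.

\begin{proof}[Proof of Lemma~\ref{lem:large} in range (A)]
Let $a=\ell/\sigma$. As $\sigma'\le\ell$, the edges satisfying \eqref{eq:w} are heavy. Put $y_0=(3-1/r)a(r-1)\tau$, so that in Lemma~\ref{lem:count}
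\begin{equation}\label{eq:diff}
N_1-N_0\ge rzy^{r-2}(y-y_0).
\end{equation}
We have $a\tau=\ell+o(n)$ and $\sigma\le(\ell+k)/2$. Therefore
\begin{equation}\label{eq:slack}
y_0+\tau\le\Bigl(3-\frac1r\Bigr)(r-1)\ell+\frac{\ell+k}2+o(n)\le3v(F)-\frac\ell6+o(n)\le n-\Omega(n).
\end{equation}

A part of size $p=\tau+y>\tau$ has $p^r-y^r+N_0-N_1$ heavy tuples. By \eqref{eq:diff} this is at most
\[
G(p)=p^r-y^r+r\tau y^{r-2}\max\{y_0-y,0\}.
\]
For $p\le\tau$ put $G(p)=p^r$. On each of the intervals $0\le y\le y_0$ and $y\ge y_0$, the binomial theorem shows that $G(p)-\tau^{r-1}p$ is a polynomial in $y$ with nonnegative coefficients. It has no constant term, and its linear coefficient is at least $(r-1)\tau^{r-1}$. Each $y^j/(\tau+y)$ with $j\ge1$ is increasing. So $G(p)/p$ is increasing, with slope $\Omega(n^{r-2})$ for $\tau\le p\le n$.

By \eqref{eq:slack}, $G(n)=n^r-(n-\tau)^r$. Summing over the parts,
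\[
G(n)-o(n^r)\le r!\,|H|\le n\,\frac{G(|P|)}{|P|}+o(n^r),
\]
and hence $|P|=n-o(n)$. For this part, the lower bound on $|H|$ now gives $N_1-N_0\le o(n^r)$, while $y-y_0=\Omega(n)$ by \eqref{eq:slack}. So $z=o(n)$ by \eqref{eq:diff}, and $N_0=o(n^r)$. Thus $T$ meets all but $o(n^r)$ edges.
\end{proof}

For triple systems we replace $G$ by a sharp bound, which comes from the following result of \cite{HSW}. Here $Y_{3,2}$ consists of two triples sharing two vertices.

\begin{thm}[Han--Sun--Wang, 2023]\label{thm:HSW}
For $\alpha,\gamma\in(0,1/4)$ and $p$ sufficiently large, every $3$-graph on $p$ vertices with at least $\max\{\binom{4\alpha p}3,\binom p3-\binom{p-\alpha p}3\}+\gamma p^3$ edges contains more than $\alpha p$ disjoint copies of $Y_{3,2}$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:large} in range (B), and of Theorem~\ref{thm:three}(ii)]
Let $H$ be $L_\ell$-free, with $2\ell\le n=O(\ell)$. Here $\sigma'\le\sigma+1$. Multiply the weights by $\sigma'/\sigma$, truncate them at $1$, and increase $\tau$ by $O(1)$ to compensate. In this proof, call a triple \emph{good} if its total weight plus its least weight is at least $1$. By \eqref{eq:w}, all but $o(n^3)$ edges are good and lie inside a part.

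A copy of $Y_{3,2}$ made of good triples has weight at least $1$: consider the triple containing the lighter of the two vertices of degree one. So a part contains at most $\tau$ disjoint such copies. Put $f(p)=p^3-(p-\tau)^3$. By Theorem~\ref{thm:HSW}, each of the boundedly many parts of size $p>4\tau$ has at most
\begin{equation}\label{eq:good}
\max\{64\tau^3,f(p)\}+o(n^3)
\end{equation}
good ordered triples. The same applies to subsets of a part. For smaller parts we use the bound $p^3$.

\smallskip\emph{Comparing the parts.}
For this step, scale so that $\tau=1$ and pass to limits. Let $\nu\ge4$ be the number of vertices and $p$ the size of $P$. Let $g$ be the total number of good ordered triples inside parts. Note that $f(x)/x=3x-3+1/x$ is increasing for $x\ge1$.
\begin{itemize}
\item If $\nu\ge7$, then $f(\nu)>16\nu$. We have $g\le16\nu$ if $p\le4$, and $g\le\nu\max\{16,f(p)/p\}$ otherwise. So $g<f(\nu)$ unless $p=\nu$.
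\item If $\nu<7$ and $p\le4$, then $g\le\nu^3/4$ when $p\le\nu/2$, and $g\le p^3+(\nu-p)^3$ when $p\ge\nu/2$. By convexity, $g\le64+(\nu-4)^3$.
\item If $\nu<7$ and $p>4$, then $g\le64+(\nu-4)^3$ or $g\le f(p)+(\nu-p)^3$. The latter is less than $f(\nu)$ unless $p=\nu$, since $f(\nu)-f(p)=3(\nu-p)(\nu+p-1)$.
\end{itemize}
By \eqref{eq:kappa}, $64+(\nu-4)^3$ is at least $f(\nu)$ for $4\le\nu\le2\kappa$. This proves Theorem~\ref{thm:three}(ii). It is less than $f(\nu)$ for $2\kappa<\nu<7$. Under the hypotheses of the lemma we have $\nu>2\kappa$ and $g\ge f(\nu)$, so $p=\nu$.

\smallskip\emph{Finding $T$.}
Undo the scaling, so that $p=|P|=n-o(n)$. Fix a small $\delta>0$ and obtain $P'$ by removing the $\lceil\delta n\rceil$ lightest vertices of $P$. As $2\kappa>5.16$, we have $p'=|P'|>5.12\tau$, and so $f(p')>64\tau^3$. By \eqref{eq:good} and the lower bound on $|H|$, the set $P$ has $f(p)+o(n^3)$ good ordered triples, while $P'$ has at most $f(p')+o(n^3)$.

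Let $\xi\le\tau/p'<1/4$ be the least weight in $P'$, and let
\[
Q=\{(x,x')\in P'\times P':w(x)+w(x')+2\xi\ge1\}.
\]
If a good triple has exactly one entry in $P\setminus P'$, its other entries form a pair in $Q$. Hence $3(p-p')|Q|\ge f(p)-f(p')-O(\delta^2n^3)$, which gives
\[
|Q|\ge p'^2-(p'-\tau)^2-O(\delta n^2).
\]
On $P'$ put $w'=\min\{1,(w-\xi)/(1-4\xi)\}$. Its total is at most $(\tau-\xi p')/(1-4\xi)\le\tau$, and $Q$ is the set of pairs with $w'(x)+w'(x')\ge1$. Apply Lemma~\ref{lem:count} to $w'$ with $r=2$ and $a=1$. Here $\theta<1/4$, so $N_0\le N_1/2$. The bound on $|Q|$ says that $N_1-N_0\le O(\delta n^2)$, so $N_1=O(\delta n^2)$.

Every triple of $P'$ containing a pair of $Q$ is good. Thus all but $O(\delta n^3)$ of the $f(p)$ ordered triples of $P$ meeting $T$ are good. This leaves only $O(\delta n^3)$ good triples of $P$ avoiding $T$. Now let $\delta\to0$ slowly.
\end{proof}

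\section{The Extremal Hypergraphs}\label{sec:exact}

Suppose that Theorem~\ref{thm:linear}, \ref{thm:loose}, or \ref{thm:three}(i) fails. Then there is a sequence of forests $F$ and extremal $r$-graphs $H$, on vertex sets $V$ of size $n\to\infty$, in which no $H$ has the stated form. We may assume that (A) or (B) holds, and that (A) holds in the loose case. The case $t=0$ is trivial or given by Theorem~\ref{thm:L2}, so let $t\ge1$. In all cases $H$ is $F$-free and $|H|\ge b(n,t)$. For large $n$, both ranges imply
\begin{equation}\label{eq:room}
t\le\frac n5,\qquad\ell+k\le\frac{2n}5,\qquad v(F)+t\le\frac{39n}{40}.
\end{equation}

Call a pair \emph{strong} if, for every set $U$ of at most $v(F)$ vertices, some edge contains the pair and no other vertex of $U$. Let $S$ be the set of vertices with at least $3n/4$ strong neighbours, and let $s=|S|$. Let $X$ consist of the vertices outside $S$ with a strong neighbour in $S$. Put $W=V\setminus(S\cup X)$ and $\omega=|W|$.

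\begin{lem}\label{lem:S}
Let $|V'|\ge n-t$, and suppose that all but $o(n^{r-1})$ of the $r$-subsets of $V'$ through $x\in V'$ are edges. Then all but $o(n)$ vertices of $V'$ are strong neighbours of $x$. In particular, $x\in S$.
\end{lem}

\begin{proof}
By \eqref{eq:room}, a pair in $V'$ which is not strong lies in at least $\binom{n/40-2}{r-2}=\Omega(n^{r-2})$ non-edges inside $V'$. The last statement holds because $|V'|\ge4n/5$.
\end{proof}

Apply Lemma~\ref{lem:small}, with all of $V$ in the role of $X$, if $t=o(n)$, and Lemma~\ref{lem:large} if $t=\Omega(n)$. With Lemma~\ref{lem:S} we get $s\ge(1-o(1))t$ and $\omega=o(n)$.

List the paths of $F$ with an odd path first, if there is one. Split each path into \emph{blocks} of two consecutive edges, except that an odd path begins with a block of one edge. This gives a list of $\sigma$ blocks. The \emph{centre} of a block is its middle skeleton vertex, or its first skeleton vertex if it has one edge. Every skeleton edge contains exactly one centre.

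Any two vertices of $S$ have at least $n/2$ common strong neighbours, and the skeleton has at most $2n/5$ vertices. So if $s\ge\sigma$, we can place the centres in $S$, choose the other skeleton vertices greedily, and expand the strong pairs one at a time to obtain $F$. Hence $s\le t$.

Let $F'$ consist of the first $\sigma-s$ blocks, rooted at the last skeleton vertex of the last of them. It has $o(n)$ vertices. Put $B=H-S$. Then
\begin{equation}\label{eq:root}
\text{$B$ contains no $X$-rooted copy of $F'$.}
\end{equation}
Indeed, given such a copy, use $S$ for the other $s$ centres, beginning with a strong neighbour of the root. The same greedy procedure completes $F$.

Let $M$ be the number of non-edges meeting $S$, so that $|B|=|H|-b(n,s)+M$. No pair between $S$ and $W$ is strong. Counting non-edges made of such a pair and $r-2$ vertices of $X$ gives $M\ge s\omega\binom{|X|-v(F)}{r-2}$, where $|X|-v(F)\ge n/40-o(n)$. It follows that
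\begin{equation}\label{eq:M}
M=\Omega(t\omega n^{r-2})\qquad\text{and}\qquad M\ge(1-o(1))\omega n.
\end{equation}
The second bound is immediate if $r\ge4$ or $t\ge50$, and otherwise $|X|-v(F)=n-o(n)$. Since $\omega=o(n)$, Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:W}
|H[W]|\le v(F)\omega^{r-1}\le o(1)\cdot M.
\end{equation}

\begin{lem}
For large $n$ we have $s=t$.
\end{lem}

\begin{proof}
Suppose $s<t$. Let $B'$ be the $r$-graph on $V\setminus S$ formed by the edges of $B$ meeting $X$. By \eqref{eq:W}, and because $t-s=o(n)$,
\[
|B'|\ge b(n,t)-b(n,s)=(1-o(1))(t-s)\binom{n-s}{r-1}.
\]
By \eqref{eq:root}, Lemma~\ref{lem:small} applies to $B'$ and $F'$, with $t-s$ in place of $t$. It gives a vertex outside $S$ of degree $(1-o(1))\binom{n-s}{r-1}$ in $B'$. This contradicts Lemma~\ref{lem:S} with $V'=V\setminus S$.
\end{proof}

Thus $F'$ is a single block. If some $\ell_i$ is odd, then $F'$ is an edge, so $B=H[W]$ by \eqref{eq:root}. Now $M\le|B|\le o(1)\cdot M$, whence $M=0$ and $B$ is empty. This is the stated form for both linear and loose paths. We may therefore assume that every $\ell_i$ is even, so that $F'=L_2$. Put $N=n-t$.

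We need one more observation. A pair which meets $S$ and is not strong lies in at least $\binom{n-v(F)-2}{r-2}$ non-edges. Consequently,
\begin{equation}\label{eq:disjoint}
\text{if some $\ell_i\ge4$ and $M<\tbinom{n-v(F)-2}{r-2}$, then every two edges of $B$ meet.}
\end{equation}
Indeed, all pairs meeting $S$ are then strong. Two disjoint edges of $B$ could serve as the first and last edges of $L_{\ell_i}$, joined through $\ell_i/2-1$ vertices of $S$. The other vertices of $S$ suffice as centres for the other paths.

\begin{proof}[Proof of Theorems~\ref{thm:linear} and \ref{thm:three}(i)]
Since $H$ is extremal, $|B|\ge d+M$. Suppose first that $\omega>0$, so that $M\to\infty$ by \eqref{eq:M}.

By \eqref{eq:root}, the edges of $B$ with at least two vertices in $X$ contain no $L_2$. By Theorem~\ref{thm:L2} there are at most $d+2$ of them.

Next consider the edges of $B$ with exactly one vertex in $X$. Let $J$ be the family of $(r-1)$-subsets of $W$ which lie in at least two such edges. By \eqref{eq:root}, no two members of $J$ share exactly one vertex. If $r=3$, then $J$ is a matching and $|J|\le\omega/2$. If $r\ge4$, then $|J|=O(\omega^{r-2})$ by Lemma~\ref{lem:order}. In both cases \eqref{eq:M} shows that there are at most $\omega^{r-1}+n|J|\le(1/2+o(1))M$ such edges.

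Adding \eqref{eq:W}, we get $|B|\le d+2+(1/2+o(1))M<d+M$, a contradiction.

So $W=\emptyset$, and $B$ is $L_2$-free. If $r\ge4$, or if every $\ell_i$ equals $2$, then $d=\ex_r(N;L_2)$. Hence $M=0$ and $B$ is extremal for $L_2$, which is the stated form by Theorem~\ref{thm:L2}.

Otherwise $r=3$, some $\ell_i\ge4$, and $N-2+M\le|B|\le N$. So $M\le2$, and by \eqref{eq:disjoint} every two edges of $B$ share two vertices. Such a triple system with more than four edges has a common pair. Hence $M=0$ and $B$ is a full $2$-star. In every case $H$ has the stated form, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Now $|B|\ge d'+M$. The argument for \eqref{eq:root} also shows that $B$ has no loose path of length two with an end in $X$. So any two intersecting edges of $B$ have the same intersection with $X$. It follows that the edges inside $X$ form a matching. It also follows that an edge of $B$ meeting both $X$ and $W$ is determined by its intersection with $W$, so there are $O(\omega^{r-1})$ of these. With \eqref{eq:W} we obtain
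\[
M\le|B|\le N/r+o(1)\cdot M.
\]
By \eqref{eq:M} this forces $\omega=0$. So $B$ is a matching and $M\le N/r$.

If every $\ell_i$ equals $2$, then $|B|\le d'$. Otherwise \eqref{eq:disjoint} applies, since $M\le n/3$ and $v(F)\le n/3$, and it gives $|B|\le1=d'$. In both cases $M=0$ and $|B|=d'$. So $H$ has the stated form, contrary to its choice.
\end{proof}

\section{Open Problems}

The constant $3$ in Theorem~\ref{thm:linear} comes from Lemma~\ref{lem:count}, which uses only first and second moments. Theorem~\ref{thm:three} shows that for a long $3$-uniform path the right constant is $\kappa/2=1.29\ldots$.

\begin{probl}
For fixed $r\ge4$, determine asymptotically in $\ell$ the least $n$ from which \eqref{eq:path} holds.
\end{probl}

Below the threshold, our result for triple systems is only asymptotic.

\begin{probl}
Is $\ex_3(n;L_\ell)$ exactly $\binom{2\ell}3+\binom{n-2\ell}3$ when $\ell$ is large and $2\ell\le n\le(\kappa-\varepsilon)\ell$?
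\end{probl}

Finally, our method gives no reasonable bound on $n_0(r)$.

\begin{probl}
Does the formula in Theorem~\ref{thm:linear} hold under the sole assumption $n\ge3v(F)$?
\end{probl}

\end{document}
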